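\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\let\phi\varphi
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}

\begin{document}
\title[Babai's lemma without CFSG]{Babai's lemma on alternating quotients: the sharp bound without CFSG}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Babai's quasipolynomial graph isomorphism test \cite{Ba} rests on the following lemma: if $k>\max\{8,2+\log n\}$, then $\Alt(k)$ is not a proper quotient of a primitive group of degree $n$. His proof appeals to Schreier's Hypothesis, and hence to the Classification of Finite Simple Groups (CFSG). Pyber \cite{Py} gave a CFSG-free proof for large $k>(\log n)^5$. He derived it from his main theorem, by which a point stabiliser in a transitive group of degree $n$ has fewer than $2(\log n)^2$ non-isomorphic abelian composition factors. The same derivation allows the exponent $4+\varepsilon$ in place of $5$, and we know of no better CFSG-free bound in the literature.

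We prove both results in sharp form, using neither CFSG nor the Feit--Thompson theorem. Theorem~\ref{thm:A} says that the \emph{product} of the distinct orders of these composition factors is at most $n(n-1)$, so that their number is at most $(2+o(1))\log n/\log\log n$. Theorem~\ref{thm:B} determines, for every $k\ge5$, the smallest degree of a permutation group having a transitive normal subgroup with quotient $\Alt(k)$. Babai's lemma and his Unaffected Stabilizer Theorem follow with their original threshold, see Corollary~\ref{cor:babai}.

\vskip 5pt
Groups are finite and logarithms are binary. Our notation is as follows:
\begin{itemize}
\item $G_x$ and $G_{x,y}$ are the stabilisers of one and of two points in a group $G\le\Sym(\Omega)$; for transitive $G$, the orbits of $G_x$ are the \emph{suborbits} and the orbits of $G$ on $\Omega\times\Omega$ are the \emph{orbitals};
\item $\Comp_A(G)$ is the set of primes which occur as orders of composition factors of $G$;
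\item for transitive $G$ we put $\sigma(G)=\Comp_A(G)\cup\Comp_A(G_x)$, and $w(G)$ is the product of the odd primes in $\sigma(G)$;
\item for $K\le L$, we write $\sigma(L,K)$ and $w(L,K)$ for these invariants of the permutation group induced by $L$ on the cosets of $K$;
\item $\Gamma=\{1,\dots,k\}$, and for $I\subseteq\Gamma$ the group $\Alt(I)$ is viewed as a subgroup of $\Alt(\Gamma)=\Alt(k)$.
\end{itemize}
Standard facts about permutation groups can be found in \cite{DM}.

We begin with abelian composition factors. For a prime $p$, let $R_p(L)$ be the smallest normal subgroup of $L$ such that $L/R_p(L)$ has no composition factor of order $p$. It is characteristic, and it is non-trivial exactly when $p\in\Comp_A(L)$. If $K\trianglelefteq L$, then $R_p(K)\le R_p(L)$, with equality if $p\notin\Comp_A(L/K)$.

The idea of comparing such residual subgroups in $G_x$, $G_{x,y}$ and $G_y$ is Wielandt's, and it was Pyber who brought it to bear on the present problem (see \cite[Lemma 4]{Py}). Both of our theorems depend on it. The second part of the next lemma will let us use it without assuming that a self-paired suborbit exists.

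\begin{lem}\label{lem:step}
Let $K$ be a maximal subgroup of $L$ and let $p$ be a prime.
\begin{enumerate}
\item If $p\notin\sigma(L,K)$, then $R_p(K)=R_p(L)$.
\item In any case, one of $R_p(K)$ and $R_p(L)$ contains the other.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) both groups equal $R_p(C)$, where $C$ is the core of $K$ in $L$. For (2) put $R=R_p(L)$. If $R\le K$, then $R=R_p(R)\le R_p(K)$. Otherwise $KR=L$, so $K/(K\cap R)\cong L/R$ and $R_p(K)\le R$.
\end{proof}

Our first theorem strengthens \cite[Theorem 7]{Py}.

\begin{thm}\label{thm:A}
If $G$ is a transitive group of degree $n\ge2$, then
$$
\prod_{p\in\sigma(G)}p\le n(n-1).
$$
Equality holds if and only if $n$ is prime, $n-1$ is squarefree and $G=\AGL(1,n)$. In particular,
$$
\big|\Comp_A(G)\cup\Comp_A(G_x)\big|\le(2+o(1))\frac{\log n}{\log\log n}.
$$
\end{thm}

The proof is an induction on the degree, for which we need three reductions. A chain of subgroups is \emph{unrefinable} if each term is maximal in the preceding one.

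\begin{lem}[Reduction to primitive groups]\label{lem:chain}
If $G$ is transitive and $G=L_0>\dots>L_t=G_x$ is unrefinable, then $w(G)\le\prod_i w(L_{i-1},L_i)$.
\end{lem}

\begin{proof}
Suppose that $p$ lies in none of the sets $\sigma(L_{i-1},L_i)$. Then $R_p(G)=R_p(G_x)$ by Lemma~\ref{lem:step}. This subgroup is normal in $G$ and fixes $x$, so it is trivial. Hence $p\notin\sigma(G)$.
\end{proof}

\begin{lem}[Reduction for non-abelian socle]\label{lem:nonab}
Let $G$ be a primitive group with a non-abelian minimal normal subgroup, and let $y\ne x$. If $G_x=K_0>\dots>K_s=G_{x,y}$ and $G_y=L_0>\dots>L_t=G_{x,y}$ are unrefinable, then
$$
w(G)^2\le\prod_{i=1}^s w(K_{i-1},K_i)\prod_{i=1}^t w(L_{i-1},L_i).
$$
\end{lem}

\begin{proof}
Let $S$ be the given minimal normal subgroup. It has no abelian composition factors, and $G/S$ is a quotient of $G_x$. Hence $\sigma(G)=\Comp_A(G_x)$. Also $G$ is not regular, so $\langle G_x,G_y\rangle=G$.

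Let $p\in\sigma(G)$. The subgroups $R_p(G_x)$ and $R_p(G_y)$ are non-trivial and conjugate. They are distinct, for otherwise they would be normal in $G$. So neither contains the other. Now walk down the first chain and up the second. By Lemma~\ref{lem:step}(2), the subgroup $R_p$ must change at least twice on the way. By Lemma~\ref{lem:step}(1), $p$ therefore belongs to at least two of the $s+t$ sets $\sigma(K_{i-1},K_i)$, $\sigma(L_{i-1},L_i)$.
\end{proof}

\begin{lem}[Reduction for abelian socle]\label{lem:affine}
Let $G$ be a primitive group with an abelian minimal normal subgroup $V$, of order $n=p^h$. Then $w(G)\le\binom p2w(P)$ for some transitive group $P$ of degree $l$, where $h\le l\le(n-1)/(p-1)$.
\end{lem}

\begin{proof}
We have $G=V\rtimes G_x$ with $G_x\le\GL(V)$ irreducible. Let $P$ be the group induced by $G_x$ on one of its orbits of $1$-dimensional subspaces. These subspaces span $V$. So $l\ge h$, and the kernel of $G_x\to P$ is diagonal in a suitable basis. Thus every prime in $\sigma(G)$ divides $p(p-1)$ or lies in $\Comp_A(P)$.
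\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We show by induction that $w(G)\le\binom n2$, with strict inequality unless $n$ is prime and $G\le\AGL(1,n)$.

Since $\binom a2\binom b2<\binom{ab}2$ for $a,b\ge2$, Lemma~\ref{lem:chain} settles the imprimitive case. In the situation of Lemma~\ref{lem:nonab}, put $d=|G_x:G_{x,y}|=|G_y:G_{x,y}|$. Then $2\le d<n$, and each of the two products is at most $\binom d2$. Hence $w(G)\le\binom d2<\binom n2$. In the situation of Lemma~\ref{lem:affine} the assertion is clear for $h=1$, while for $h\ge2$ we get
$$
w(G)\le\binom p2\binom l2<\frac{p\,(n-1)^2}{4(p-1)}<\binom n2.
$$

The product of the primes in $\sigma(G)$ is at most $2w(G)$. For $G\le\AGL(1,n)$ it is the product of the primes dividing $|G|$. This gives the bound and the case of equality. The last assertion follows from $|\sigma(G)|!<n^2$.
\end{proof}

Inserted into Pyber's derivation, which uses a cyclic subgroup of $\Alt(k)$, Theorem~\ref{thm:A} would give Babai's lemma only for $k$ of order at least $(\log n)^2/\log\log n$. To reach $\log n$ we will use all the subgroups $\Alt(I)$ at once.

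\begin{defn}
For $k\ge5$, let $f(k)$ be the smallest degree of a permutation group $G$ admitting an epimorphism $\phi:G\to\Alt(k)$ with transitive kernel. Such a group of degree $f(k)$ is called \emph{extremal}.
\end{defn}

Here is our second theorem.

\begin{thm}\label{thm:B}
We have
$$
f(k)=\begin{cases}
16&\text{if }5\le k\le8,\\
2^{k-1}&\text{if $k\ge9$ is odd},\\
2^{k-2}&\text{if $k\ge10$ is even}.
\end{cases}
$$
For $k\ge11$, the kernel of $\phi$ in an extremal group is a regular elementary abelian $2$-group.
\end{thm}

The upper bounds come from familiar affine groups $V\rtimes\Alt(k)$ (compare \cite{Ba}). For $k\le8$ use $\Alt(k)\le\Alt(8)\cong\GL(4,2)$. For odd $k$ let $V$ be the module $W$ of vectors of even weight in $\mathbb F_2^k$; recall that $W$ is then irreducible. For even $k$ take the quotient of $W$ by the constant vectors. Note also that $f$ is non-decreasing, as one sees by passing to $\phi^{-1}(\Alt(k-1))$.

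For the lower bounds we need a second kind of residual subgroup.

\begin{defn}
Let $\phi:L\to\Alt(I)$ be an epimorphism, $|I|\ge5$. A subgroup of $L$ is \emph{full} if $\phi$ maps it onto $\Alt(I)$. We write $L^\circ$ for the smallest full normal subgroup of $L$.
\end{defn}

This subgroup exists because the intersection of two full normal subgroups contains their commutator, which is full since $\Alt(I)$ is perfect.

\begin{lem}\label{lem:res}
Let $\phi:L\to\Alt(I)$ be as above.
\begin{enumerate}
\item If $L^\circ\le M\le L$, then $M^\circ=L^\circ$.
\item If $L$ acts on a set of fewer than $f(|I|)$ points on which $\ker\phi$ is transitive, then $L^\circ$ acts trivially on this set.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $L^\circ$ is full and normal in $M$, we have $M^\circ\le L^\circ$. So $M^\circ$ is a full normal subgroup of $L^\circ$ and contains $(L^\circ)^\circ$. Conjugation by $L$ permutes the full normal subgroups of $L^\circ$. Hence $(L^\circ)^\circ$ is normal in $L$, and therefore contains $L^\circ$.

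(2) By the definition of $f$, the map $\phi$ does not factor through the action. Since $\Alt(I)$ is simple, the kernel of the action is full.
\end{proof}

From now until the end of the proof of Theorem~\ref{thm:B}, $G$ is an extremal group of degree $n=f(k)$, $N=\ker\phi$, and $x$ is a chosen point. As $N$ is transitive, $\phi(G_x)=\Alt(k)$. For $y\ne x$ put $J_y=\phi(G_{x,y})$ and $v_y=|y^{N_x}|$, so that
\begin{equation}\label{eq:length}
|y^{G_x}|=|\Alt(k):J_y|\cdot v_y.
\end{equation}
For $I\subseteq\Gamma$ with $|I|\ge5$ put
$$
H_I=G_x\cap\phi^{-1}(\Alt(I)),\quad O_I=(H_I)^\circ,\quad
M_I=\{g\in N: O_I^{\,g}=O_I\}.
$$
Then $N_x\le M_I$, and $G_x$ permutes the groups $M_I$ by conjugation as $\Alt(k)$ permutes the sets $I$.

\begin{lem}\label{lem:lattice}
The following hold.
\begin{enumerate}
\item $G$ is primitive and $M_\Gamma=N_x$. If $N_x\ne1$, then $N_x$ is its own normaliser in $N$.
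\item If $I\cap I'\ne\emptyset$, then $M_I\cap M_{I'}=M_{I\cup I'}$.
\item If $\Alt(I)\le J_y$ and $v_y<f(|I|)$ for some $y\ne x$, then $M_I\ne N_x$. In particular, $J_y\ne\Alt(k)$ for all $y\ne x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $G$ has a non-trivial system of blocks. By Lemma~\ref{lem:res}(2), $G^\circ$ lies in the setwise stabiliser $G_B$ of each block $B$. So $(G_B)^\circ=G^\circ$ by Lemma~\ref{lem:res}(1). As $N\cap G_B$ is transitive on $B$, Lemma~\ref{lem:res}(2) now shows that $G^\circ$ is trivial on each block, which is absurd.

Thus $G_x$ is maximal, and it is the normaliser in $G$ of each of its non-trivial normal subgroups. Apply this to $O_\Gamma$ and to $N_x$.

(2) Put $I''=I\cup I'$ and $K=O_{I''}\cap\phi^{-1}(\Alt(I))$. Then $K$ is a full normal subgroup of $H_I$, so $O_I=K^\circ\le O_{I''}$ by Lemma~\ref{lem:res}(1). Conjugation by an element of $M_{I''}$ preserves $K$ and $\phi$, and hence $K^\circ$. So $M_{I''}\le M_I$. The same applies to $I'$.

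Conversely, consider $X=\langle O_I,O_{I'}\rangle\le O_{I''}$. It is full in $H_{I''}$, because $\Alt(I)$ and $\Alt(I')$ generate $\Alt(I'')$. It is normalised by $N_x$, and so by $XN_x=H_{I''}$. Hence $X=O_{I''}$, and $M_I\cap M_{I'}\le M_{I''}$.

(3) Let $L=\phi^{-1}(\Alt(I))$. By hypothesis $L_x=L_{x,y}N_x$, so $L_x$ acts on $y^{N_x}$. Lemma~\ref{lem:res} gives first $(L_x)^\circ\le L_{x,y}$ and then $(L_x)^\circ=(L_{x,y})^\circ$. Since $|x^{N_y}|=v_y$, we also have $(L_y)^\circ=(L_{x,y})^\circ$. Therefore any element of $N$ taking $x$ to $y$ normalises $(L_x)^\circ=O_I$. For the last assertion take $I=\Gamma$ and use (1).
\end{proof}

For $0\le j\le k-5$ let $b_j=|M_I:N_x|$, where $|I|=k-j$. By Lemma~\ref{lem:lattice}, $b_0=1$ and $c_j=b_j/b_{j-1}$ is an integer for $j\ge1$. Each $b_j$ divides $n$, and $b_j=2$ is possible only if $N_x=1$. Let $r$ be the least $j$ with $b_j>1$, and put $r=\infty$ if there is none. The exponential bound comes from the fact that the sequence $b_j$, once it has started to grow, cannot slow down.

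\begin{lem}\label{lem:growth}
Let $k=2m+1\ge9$.
\begin{enumerate}
\item We have $c_1\le c_2\le\dots\le c_{k-5}$ and $n\ge b_{k-5}^2/b_{k-9}$.
\item If $r\le m$, then $n>\binom kr(b_r-1)$.
\item If $r\le k-8$ and $c=c_{r+1}$, then $c\ge(r+2)/2$ and $n\ge4c^{k-2-r}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $I$ meets $I'$, then $|M_IM_{I'}|=|M_I||M_{I'}|/|M_{I\cup I'}|$. For $1\le j\le k-6$, take two sets of size $k-j$ with $k-j-1$ common points. Then $M_IM_{I'}\subseteq M_{I\cap I'}$, so $b_j^2/b_{j-1}\le b_{j+1}$. For the bound on $n$, take two sets of size $5$ with one common point and use $M_IM_{I'}\subseteq N$.

(2) Two distinct sets of size $k-r$ meet, and their union is larger than $k-r$. So any two of the corresponding $\binom kr$ groups $M_I$ intersect in $N_x$. Now count cosets of $N_x$.

(3) Apply the same count to the $r+1$ sets of size $k-r$ containing a given set of size $k-r-1$. This gives $b_{r+1}\ge1+(r+1)(b_r-1)$, whence $c\ge r+1-r/b_r\ge(r+2)/2$. By (1),
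$$
n\ge b_{k-5}\cdot c_{k-8}c_{k-7}c_{k-6}c_{k-5}\ge2c^{k-5-r}\cdot2c^3,
$$
as required.
\end{proof}

To start the growth we must find a suitable $\Alt(I)$ inside some $J_y$. Call $X\le\Alt(a)$ \emph{large} if it has an orbit $I$ with $|I|>a/2$ and $\Alt(I)\le X$. The following is contained in \cite[Theorem 5.2A]{DM}, a result going back to Jordan which does not depend on CFSG.

\begin{prop}\label{prop:DM}
Let $\mu(6)=6$, $\mu(7)=\mu(8)=15$, $\mu(9)=120$, and $\mu(a)=\frac12\binom a{\lfloor a/2\rfloor}$ for $a\ge10$. For $a\ge6$, every subgroup of $\Alt(a)$ of index less than $\mu(a)$ is large.
\end{prop}

We need a slightly wider range of indices. If $k\ge11$ is odd and $k/2<a\le8$, then $(k,a)$ is one of $(11,6)$, $(11,7)$, $(11,8)$, $(13,7)$, $(13,8)$, $(15,8)$. In these six cases direct calculation shows that
\begin{equation}\label{eq:six}
\binom ka\mu(a)>2^{k-1}.
\end{equation}

\begin{lem}\label{lem:index}
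If $k=2m+1\ge11$, then every subgroup $J$ of $\Alt(k)$ of index less than $2^{k-1}$ is large.
\end{lem}

\begin{proof}
Assume that $J$ is not large. We show that its index is at least $4^m$. Put $T=k!/(2\,m!^2)$. Then $T\ge4^m$ by induction on $m$, starting with $1386\ge1024$. Note that if $k$ is a sum of positive integers $a_i\le m$, then $\prod a_i!\le m!^2$.

Let $I$ be a longest orbit of $J$ and $a=|I|$. If $a\le m$, then $|J|\le m!^2$, and the index is at least $T$.

Let $m<a<k$. The group $X=J\cap\Alt(I)$ is the kernel of the action of $J$ on $\Gamma\setminus I$. Its orbits on $I$ have equal length and $X\ne\Alt(I)$, so $X$ is not large in $\Alt(I)$. From $|J|\le|X|(k-a)!$ and Proposition~\ref{prop:DM}, the index of $J$ is at least $\binom ka\mu(a)$. For $a\le8$ we use \eqref{eq:six}, and for $a\ge9$ we have
$$
\binom ka\mu(a)\ge\frac{k!}{2\,(k-a)!\,\lfloor a/2\rfloor!\,\lceil a/2\rceil!}\ge T.
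$$

Suppose that $J$ is transitive and imprimitive, with $t$ blocks of size $u$. As $k$ is odd, $t,u\ge3$. The index is at least the number of partitions of this shape, which is $\prod_{i=2}^t\binom{iu-1}{u-1}$. The first two factors have product $(3u)!/(6\,u!^3)$. This is at least $2^{3u-1}$, by induction starting with $280\ge256$. Each further factor is at least $i^{u-1}\ge2^u$. So the index is at least $2^{k-1}$.

Finally let $J$ be primitive. Bochert's theorem \cite[Theorem 3.3B]{DM} gives $|\Sym(k):J|\ge(m+1)!$, which suffices for $m\ge7$. For $k=11,13$, the classical list of primitive groups of small degree \cite{Si} shows that $|J|\le7920$, which also suffices.
\end{proof}

\begin{lem}[The inductive step]\label{lem:main}
Let $k=2m+1\ge11$, and assume the formula for $f(a)$ whenever $5\le a<k$. Then $n=2^{k-1}$, and $N$ is regular and elementary abelian.
\end{lem}

\begin{proof}
We know that $n\le2^{k-1}$. Let $y\ne x$. By \eqref{eq:length} and Lemma~\ref{lem:index}, $J_y$ has an orbit $I$ of size $k-s$ with $s\le m$ and $\Alt(I)\le J_y$. Here $s\ge1$ by Lemma~\ref{lem:lattice}(3). The index of $J_y$ is a multiple of $\binom ks$, so $v_y<2^{k-1}/\binom ks$.

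We claim that $v_y<f(k-s)$. If $k-s\le8$, this follows from \eqref{eq:six}. Otherwise note that $\binom ks=\prod_{i=0}^{s-1}\frac{k-i}{s-i}\ge2^{s+1}$, since every factor is at least $2$ and the last is at least $4$. Hence $v_y<2^{k-s-2}\le f(k-s)$.

By Lemma~\ref{lem:lattice}(3), $r\le s$. So $r\le m$, and the length of every non-trivial suborbit is divisible by some $\binom ks$ with $r\le s\le m$.

Suppose that $r>k-8$. Then $(k,r)$ is $(11,4)$, $(11,5)$ or $(13,6)$. The relevant binomial coefficients $330$, $462$, $1716$ are multiples of $6$, so $n\equiv1\pmod 6$. As $b_r$ divides $n$, we get $b_r\ge5$. Lemma~\ref{lem:growth}(2) gives $n>4\binom kr>2^{k-1}$, a contradiction.

Thus Lemma~\ref{lem:growth}(3) applies. If $r\ge5$, then $c\ge4$ and $n\ge4^{k-1-r}\ge4^m$. One of these inequalities is strict, because $r=m\le k-8$ forces $r\ge7$ and $c\ge5$. So $r\le4$. If now $c\ge3$, then
$$
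n\ge2^{k-r}(3/2)^{k-2-r}\ge2^{k-4}(3/2)^6>2^{k-1}.
$$
We conclude that $c=2$. Hence $r\le2$, $b_r=2$ and $b_{r+1}=4$.

It follows that $N_x=1$ and $G_x\cong\Alt(k)$. For each $r$-subset $S$ of $\Gamma$, the group $M_{\Gamma\setminus S}$ is generated by an involution $t_S$. These involutions are distinct and are permuted by $G_x$. By the maximality of $G_x$ they generate $N$.

If $r=1$, any two of them lie in a group of order $4$. So $N$ is elementary abelian, and $n\ge4c^{k-3}=2^{k-1}$.

If $r=2$, then for distinct $i,j,l$ the involutions $t_{ij},t_{jl},t_{il}$ lie in a group of order $4$. So the $t_{1i}$ commute, and $t_{ij}=t_{1i}t_{1j}$ for distinct $i,j>1$. Thus $N$ is elementary abelian, and $e_i+e_j\mapsto t_{ij}$ defines an epimorphism $W\to N$ of $\Alt(k)$-modules, where the $e_i$ form the standard basis of $\mathbb F_2^k$. As $W$ is irreducible, $n=2^{k-1}$.
\end{proof}

Two initial values remain to be found. Recall that a non-abelian simple group of order less than $256$ has order $60$ or $168$. Consequently, if a primitive group of degree $n<256$, $n\ne60,168$, has a regular normal subgroup, then $n=p^h$ and the point stabiliser embeds in $\GL(h,p)$.

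\begin{lem}\label{lem:two}
If $v_y\le2$ for all $y\ne x$, then $G$ has a regular normal subgroup.
\end{lem}

\begin{proof}
We may assume that $N_x\ne1$. Then $N_x$ is an elementary abelian $2$-group. It is its own normaliser in $N$, so $x$ is its only fixed point. Hence $n$ is odd and $N_x$ is a Sylow $2$-subgroup of $N$. By Burnside's transfer theorem $N$ has a normal $2$-complement, and this is regular and normal in $G$.
\end{proof}

\begin{lem}[The initial values]\label{lem:small}
We have $f(5)=16$ and $f(9)=256$.
\end{lem}

\begin{proof}
Suppose that $k=5$ and $n\le15$. Every $J_y$ has index at least $5$, so $v_y\le2$. By Lemma~\ref{lem:two}, $G_x\le\GL(h,p)$ with $p^h\le15$. Such a group is abelian or has order prime to $5$, a contradiction. Hence $f(5)=16$, and by monotonicity $f(a)=16$ for $5\le a\le8$.

Now suppose that $k=9$ and $n\le255$. Then $r\ne1$ by Lemma~\ref{lem:growth}(3). We reach a contradiction in four steps.

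a) \emph{We have $n\equiv1\pmod3$.} A proper subgroup of $\Alt(9)$ of index prime to $3$ is transitive and contains a $3$-cycle. By Jordan's theorem \cite[Theorem 3.3A]{DM} it is imprimitive, so its index is at least $280$. Thus every $J_y$ has index divisible by $3$, and we apply \eqref{eq:length}.

b) \emph{$G$ has no regular normal subgroup.} Otherwise $G_x\le\GL(h,p)$ with $h\ge2$, and by a) the degree $n=p^h$ is one of $4$, $16$, $25$, $49$, $64$, $121$, $169$. As $|G_x|\ge9!/2$, only $n=64$ is possible. By Proposition~\ref{prop:DM}, each $J_y$ is then a point stabiliser $\Alt(8)$ or has index $36$. The first alternative gives $v_y\le7<f(8)$ and so $r=1$. Hence all non-trivial suborbits have length $36$, whereas their lengths add up to $63$.

c) \emph{$G$ is doubly transitive, $J_y$ is a point stabiliser $\Alt(8)$, and $v_y\ge16$.} By a) and b), no $b_j$ equals $2$ or $3$. If $r\le3$, Lemma~\ref{lem:growth}(1) gives $b_4\ge16$ and $n\ge256$. If $r=4$, Lemma~\ref{lem:growth}(2) gives $n>3\cdot126$. Therefore $r=\infty$.

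Suppose that $J_y$ has index less than $120$. Then it is large, so $v_y\ge16$ by Lemma~\ref{lem:lattice}(3). By \eqref{eq:length} its index is at most $15$. So it is a point stabiliser, and $|y^{G_x}|\ge144$. In particular, every non-trivial suborbit has length at least $120$. By b) and Lemma~\ref{lem:two} some $v_y$ is at least $3$, and the corresponding $J_y$ does have index less than $120$. Since $144+120>254$, there is no other non-trivial suborbit.

d) \emph{The final contradiction.} By c), $N$ has nine non-diagonal orbitals, of valency $v\ge16$, and $\Alt(9)$ permutes them naturally. Pairing commutes with this action, so all nine are self-paired. Their adjacency matrices $A_1,\dots,A_9$ and the identity thus span an algebra of symmetric matrices, which must be commutative. We finish with a special case of A.~V.~Ivanov's calculation for amorphic association schemes (see \cite{vDM}).

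By the symmetry under $\Alt(9)$, there are integers $\alpha,\beta$ with
$$
A_iA_j=\alpha(A_i+A_j)+\beta\sum_{l\ne i,j}A_l\qquad(i\ne j).
$$
Comparing row sums gives $v=2\alpha+7\beta$. Take a common eigenvector orthogonal to the constant vectors, with eigenvalues $\theta_i$. Then $\sum\theta_i=-1$, and with $\gamma=\beta-\alpha$ we obtain
$$
(\theta_i+\gamma)(\theta_j+\gamma)=\gamma^2-\beta\qquad(i\ne j).
$$
If the right side were non-zero, all $\theta_i$ would equal $-1/9$, which is not an algebraic integer. So $\beta=\gamma^2$, $v=9\gamma^2-2\gamma$ and $n=9v+1=(9\gamma-1)^2$. No number of this form lies between $145$ and $255$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We use induction on $k$. Lemma~\ref{lem:small} and monotonicity cover $k\le9$, and Lemma~\ref{lem:main} covers odd $k\ge11$. For even $k\ge10$ we have $2^{k-2}\ge f(k)\ge f(k-1)=2^{k-2}$. In that case $\phi^{-1}(\Alt(k-1))$ is extremal too, with the same kernel, which gives the assertion about $N$ for even $k\ge12$.
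\end{proof}

We can now recover the two results of Babai \cite{Ba} without CFSG. Observe that $k>\max\{8,2+\log n\}$ implies $n<f(k)$.

\begin{cor}\label{cor:babai}
Let $k\ge5$ and $n<f(k)$.
\begin{enumerate}
\item Every epimorphism from a primitive group of degree $n$ onto $\Alt(k)$ is an isomorphism.
\item Let $G$ be a permutation group whose orbits have length at most $n$, and let $\phi:G\to\Sym(k)$ be a homomorphism with $\phi(G)\ge\Alt(k)$. Let $U$ be the set of points $y$ with $\phi(G_y)\ge\Alt(k)$. Then the image of the pointwise stabiliser of $U$ contains $\Alt(k)$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) a non-trivial kernel would be transitive. For (2) let $L=\phi^{-1}(\Alt(k))$. If $y\in U$, then $L=L_y\ker\phi$, so $\ker\phi$ is transitive on $y^L$. By Lemma~\ref{lem:res}(2), the full subgroup $L^\circ$ fixes every point of $U$.
\end{proof}

\begin{rem}
There are infinitely many primes $n$ with $n-1$ squarefree \cite{Mi}, so equality holds infinitely often in Theorem~\ref{thm:A}. The bound on the number of primes has the right order: if $q$ is the product of the first $t$ primes, then $C_q\wr C_2$ has degree $n=2q$ and $|\Comp_A(G_x)|=t\sim\log n/\log\log n$.

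Granting the Poisson--Dirichlet law for the prime factors of $p-1$, which is the subject of the recent preprint \cite{PD}, the constant $2$ is optimal as well. That law implies that, for fixed small $\varepsilon>0$ and large $z$, a positive proportion of the primes $p\in(z/2,z]$ have a prime $q>z^{1-\varepsilon}$ dividing $p-1$. Each $q$ serves at most $z^\varepsilon$ primes $p$, so we can choose $t\ge z^{1-2\varepsilon}$ such pairs $(p_i,q_i)$ with all $2t$ primes distinct. The group $\big(\prod_i\AGL(1,p_i)\big)\wr C_2$ is transitive of degree $n=2\prod_ip_i\le2z^t$, and
$$
|\Comp_A(G_x)|\ge2t\ge(2-4\varepsilon-o(1))\frac{\log n}{\log\log n}.
$$
Nothing else in this note depends on \cite{PD}.
\end{rem}

\begin{rem}
Building on \cite{Py}, Dona \cite{Do} obtained the CFSG-free running time $n^{O((\log n)^{5+\varepsilon})}$ for Babai's algorithm. By Corollary~\ref{cor:babai}, a CFSG-free analysis may use the Unaffected Stabilizer Theorem for test sets of logarithmic size, exactly as in \cite{Ba}. We have not recomputed the resulting running time.
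\end{rem}

\end{document}
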